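# The equivalent measure extension problem for the Föllmer measure: necessary and sufficient conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Larsson asked when the Föllmer measure of a strict local martingale has an extension that is locally equivalent to the original measure on a given subfiltration. He gave sufficient conditions in a Brownian setting. We give a necessary and sufficient condition in the general setting, by extending Kellerer's theorem on marginal null sets to countably many marginals. On path space, the condition reduces to the class (DL) property of the optional projection and a condition on the left limit at the explosion time. In the Brownian setting, it says that the projected Riesz measure charges no polar set. There we also determine exactly when the projection is a local martingale and when its drift is singular.

## 1. The problem and previous results

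We use the framework of Larsson [L]. The filtrations $\mathbb F\subset\mathbb G$ are the right-continuous modifications of filtrations $(\mathcal F^o_t)$ and $(\mathcal G^o_t)$ of countably generated σ-fields. They are not completed. The family $(\mathcal G_t^o)$ is a standard system. Hence $\mathcal G=\bigvee_t\mathcal G_t$ is standard Borel [Pa, §V.4], once points that it does not separate are identified.

Let $N$ be a strictly positive càdlàg $(\mathbb G,P)$-local martingale with $N_0=1$. Write $\mathbb E$ for expectation under $P$, and put
$$\tau_n=n\wedge\inf\{r\in\mathbb Q_+:N_r>n\},\qquad \tau=\lim_n\tau_n .$$
The *Föllmer measure* $Q_0$ is the probability on $\mathcal G_{\tau-}$ that equals $N_{\tau_n}\cdot P$ on each $\mathcal G_{\tau_n-}$. For a $\mathbb G$-stopping time $\rho$ and $B\in\mathcal G_\rho$, optional stopping on $B\cap\{\rho<\tau_n\}$ gives, as $n\to\infty$,
$$Q_0(B\cap\{\rho<\tau\})=\mathbb E[N_\rho 1_{B\cap\{\rho<\infty\}}].\tag{1}$$
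Formula (1) for constant $\rho$ determines $Q_0$. It also shows that $\tau_n<\tau$ holds $Q_0$-a.s., and that $P\ll Q$ on each $\mathcal G_t$ for every extension $Q$ of $Q_0$.

**Problem** [L, Problem 1]. Find a probability $Q$ on $\mathcal G$ that extends $Q_0$ and is equivalent to $P$ on every $\mathcal F_t$.

Let $S$ be the $(\mathbb F,P)$-optional projection of $N$. It is a strictly positive supermartingale. Write its Doob–Meyer decomposition as
$$S=L-A,$$
where $L$ is a local martingale and $A$ is predictable and nondecreasing, with $A_0=0$ and $\mathbb EA_\infty\le1$. Recall that $S$ is of class (DL) if and only if $L$ is a martingale.

**Known results.** Larsson proved the following.

* If a solution exists, the finite variation part of $S$ gives the compensator of $\tau$ [L, Theorem 1].
* If $S$ is a strict local martingale, no solution exists [L, Corollary 1].
* Let $N=1/h(Y)$, where $Y$ is Brownian motion and $1/h$ is harmonic off $\{h=0\}$. Let $\mathbb F$ be generated by a linear image $\pi Y$. Then a solution exists under the following two conditions [L, Theorem 3]:

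  **(L1)** $t\mapsto\mathbb E|\nabla(1/h)(Y_t)|$ is locally bounded on $[0,\infty)$;

  **(L2)** $(t,x)\mapsto \mathbb E\big[|\pi\nabla(1/h)(Y_t)|\,\big|\,\pi Y_t=x\big]$ is locally bounded on $\{t>0\}$.

He calls the search for more general conditions a major open problem [L, Remark 7].

Biagini, Mazzon and Perkkiö [BMP, §3.1] use solvability as a hypothesis. Föllmer and Protter [FP] and Kardaras and Ruf [KR] decide whether $S$ is a local martingale, and compute $A$, for Bessel examples. I know of no earlier characterization of solvability, even in the Brownian case.

## 2. New results

### The general setting

Let $\mathcal N$ be the family of countable unions of $P$-null sets belonging to $\bigcup_t\mathcal F_t$. An extension of $Q_0$ solves the Problem exactly when it vanishes on $\mathcal N$.

**Theorem 1.** *The Problem has a solution if and only if $Q_0(B)=0$ for every $B\in\mathcal G_{\tau-}$ contained in a member of $\mathcal N$. More precisely,*
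$$\min_{Q\text{ extends }Q_0}\ \sup_{F\in\mathcal N}Q(F)=\max\{Q_0(B):B\in\mathcal G_{\tau-},\ B\subset F\text{ for some }F\in\mathcal N\}.\tag{2}$$

### Path space

Take the spaces of [L, §4]. The state space $E$ is locally compact Hausdorff with a countable base, and $\Delta$ is an isolated cemetery point. The space $\Omega$ consists of the right-continuous paths in $E\cup\{\Delta\}$ that are absorbed at $\Delta$ at a time $\zeta\le\infty$ and have left limits on $(0,\zeta)$. The coordinate process $Y$ generates $\mathbb G$. The process $X=\pi(Y)$ generates $\mathbb F$, where $\pi$ is a continuous map from $E$ to a metrizable space not containing $\Delta$, and $\pi(\Delta)=\Delta$.

The law $P$ and the local martingale $N$ are arbitrary. In particular, $N_t$ need not be a function of $Y_t$. Put
$$\Gamma=\{0<\tau<\infty,\ Y\text{ has no left limit at }\tau\}\in\mathcal G_{\tau-}.$$
On $\Gamma$ we have $\zeta=\tau$, so $B\cap\Gamma\in\mathcal G_{\tau-}$ for every $B\in\mathcal G$.

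**Theorem 2.** *On path space, the Problem has a solution if and only if*

1. *$S$ is of class (DL), and*
2. *$Q_0(F\cap\Gamma)=0$ for all $F\in\mathcal N$.*

*If $P(\zeta<\infty)=0$, condition 2 means $Q_0(\Gamma)=0$. If condition 1 holds and $Q_0(\Gamma)=0$, there is a solution with $dQ/dP|_{\mathcal F_t}=L_t$.*

### The Brownian setting

Take the setting of [L, §5]. Here $E=\mathbb R^q$, and $Y$ is a $P$-Brownian motion started at $y_0$. The function $h\ge0$ is continuous, $h(y_0)=1$, and $u=1/h$ is harmonic off $E_0=\{h=0\}$. Before $\tau$ we have $N=u(Y)$. The map $\pi$ is linear of rank $p\ge1$. Since $\mathbb F$ depends only on $\ker\pi$, we take $\pi$ to be an orthogonal projection and identify its range with $\mathbb R^p$.

The function $u$ is continuous with values in $(0,\infty]$ and has the local super-mean-value property, so it is superharmonic. It is constant if $q\le2$, so assume $q\geq 3$. Let $g_t$ be the Brownian transition density and $G=\int_0^\infty g_t\,dt$. The Riesz decomposition [Do] gives
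$$u=c+G*\mu,\qquad c\ge0,$$
where $\mu=-\frac12\Delta u$ is a Radon measure carried by $E_0$.

Let $P^{t,z}$ be the $P$-law of $\big(Y_s+\frac{s\wedge t}{t}(z-Y_t)\big)_{s\ge0}$, which is Brownian motion conditioned on $Y_t=z$. Define
$$Q^*=cP+\int\mu(dz)\int_0^\infty g_t(z-y_0)\,P^{t,z}\,dt .\tag{3}$$
Put $k_1=1$, $k_2(x)=1+\log^+(1/|x|)$, and $k_p(x)=|x|^{2-p}$ for $p\ge3$. Finally, put
$$V(z)=\int_{|z'-z|\le1}k_p(\pi z-\pi z')\,\mu(dz'),\qquad \mu_r=\mu|_{\{V<\infty\}},\qquad\mu_s=\mu|_{\{V=\infty\}}.$$
We write $f\gamma$ for the image of a measure $\gamma$ under a map $f$. A Borel set in $\mathbb R^p$ is *polar* if Brownian motion a.s. avoids it at all positive times.

**Theorem 3.** *In the Brownian setting, $Q^*$ extends $Q_0$, and the following hold.*

**(a)** *These four statements are equivalent:*

* *(i) the Problem has a solution;*
* *(ii) $Q^*$ is a solution;*
* *(iii) $\pi\mu$ charges no polar subset of $\mathbb R^p$;*
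* *(iv) $V<\infty$ $\mu$-a.e.*

*In particular, the Problem is always solvable when $p=1$.*

**(b)** *For Borel $\varphi\ge0$,*
$$\mathbb E\int_0^\infty\varphi(t,X_t)\,dA_t=\int\mu_r(dz)\int_0^\infty\varphi(t,\pi z)\,g_t(z-y_0)\,dt.$$
*The process $S$ is a local martingale if and only if $\pi\mu$ is carried by a polar set, or equivalently $V=\infty$ $\mu$-a.e.*

**(c)** *The paths of $A$ are a.s. singular if and only if $\pi\mu$ is carried by a Lebesgue null set.*

**(d)** *Condition (L1) always holds, and $Y-y_0+\int_0^{\cdot\wedge\tau}\nabla\ln h(Y_s)\,ds$ is a $Q^*$-Brownian motion.*

Thus the full conclusion of [L, Theorem 3] holds exactly under (iii). Section 6 shows that (L2) forces $\pi\mu$ to have dimension at least $p-1$, whereas the true threshold is $p-2$.

### The compensator without solvability

Return to the general setting. Choose bounded $\mathbb F$-stopping times $\sigma_1\le\sigma_2\le\cdots$ that reduce $L$ and tend to $\infty$ $P$-a.s. Put $\Xi=\bigcup_n(0,\sigma_n]$. If $L$ is a martingale, take $\sigma_n=n$.

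Let $C=\int_0^\cdot dA/S_-$, in an adapted $[0,\infty]$-valued version whose paths are all nondecreasing and right-continuous. Let $\delta$ be a predictable $[0,1]$-valued version of $\Delta C$, set equal to $1$ off $\Xi$. Let $\mathbb F^\tau$ be the progressive enlargement of $\mathbb F$ with $\tau$.

**Theorem 4.** *For every extension $Q$ of $Q_0$, the process*
$$J_t=1_{\{\tau\le t\}}-C_t1_{\{t<\tau\}}-(C_{\tau-}+\delta_\tau)1_{\{\tau\le t\}}$$
*is a uniformly integrable $(\mathbb F^\tau,Q)$-martingale.*

Larsson writes $S=e^{-\Lambda}U$ with $U$ a local martingale. If $A$ is continuous, then $\Lambda=C$. Theorem 4 therefore removes the solvability hypothesis from [L, Theorem 1(i)]. At a jump of $A$, the compensator jumps by $\Delta C=1-e^{-\Delta\Lambda}$.

## 3. Countably many marginals, and the proof of Theorem 1

**Theorem 5.** *Let $Z$ be a standard Borel space. For $i\ge1$, let $f_i:Z\to[0,1]$ be Borel and let $\nu_i$ be a probability on $[0,1]$. Exactly one of the following holds.*

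1. *$Z=\bigcup_i f_i^{-1}(D_i)$ for some Borel sets $D_i$ with $\nu_i(D_i)=0$.*
2. *Some probability $\gamma$ on $Z$ satisfies $f_i\gamma\ll\nu_i$ for all $i$.*

For finitely many maps this is due to Kellerer [Ke]. The difficulty with infinitely many is that absolute continuity is not preserved by weak limits.

Call a set $M\subset[0,1]^n$ *marginally null* if $M\subset\bigcup_{i\le n}\{x:x_i\in D_i\}$ for some $\nu_i$-null sets $D_i$. We use Kellerer's theorem in the form given in [BGMS, Proposition 2.1]:

> A Borel set that is not marginally null has positive measure under some coupling of $\nu_1,\dots,\nu_n$.

Let $\mathcal I_n$ consist of all subsets of sets $\bigcup_{i\le n}f_i^{-1}(D_i)$ with $\nu_i(D_i)=0$. Define $\mathcal I$ in the same way with the union over all $i$. These are σ-ideals. Let $\mathcal M_n$ be the cone of finite measures $\gamma$ on $Z$ with $f_i\gamma\ll\nu_i$ for $i\le n$.

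**Lemma 6.** *A Borel set $B\subset Z$ that is null for every $\gamma\in\mathcal M_n$ belongs to $\mathcal I_n$.*

*Proof.* We recall Kellerer's capacity argument, since we need it for analytic sets. For $M\subset[0,1]^n$, let $\kappa(M)$ be the infimum of $\sum_i\int\varphi_i\,d\nu_i$ over Borel functions $\varphi_i:[0,1]\to[0,1]$ with $\sum_i\varphi_i(x_i)\ge1$ on $M$.

* If $\kappa(M)=0$, a sequence of admissible tuples tends to $0$ a.e. in each coordinate, so $M$ is marginally null. The converse is clear.
* Suppose $M_k\uparrow M$, and take asymptotically optimal tuples for the $M_k$. By Mazur's lemma in $L^2$, convex combinations of their tails converge a.e. The coordinatewise upper limits are admissible for $M$. Thus $\kappa(M_k)\uparrow\kappa(M)$.
* Suppose $M_k\downarrow M$ are compact, and take a tuple admissible for $M$. Majorize each $\varphi_i+\varepsilon$ by a lower semicontinuous function with nearly the same integral. The sum of these exceeds $1$ on a neighbourhood of $M$, hence on $M_k$ for large $k$. Truncating each at $1$ shows that $\kappa(M_k)\downarrow\kappa(M)$.

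So $\kappa$ is a Choquet capacity.

Suppose $B\notin\mathcal I_n$. Then the analytic set $(f_1,\dots,f_n)(B)$ has positive capacity. By Choquet's theorem it contains a compact set $K$ that is not marginally null. Some coupling $\eta$ has $\eta(K)>0$. The Jankov–von Neumann theorem [Kec, 18.1] gives a universally measurable section $K\to B$ of $(f_1,\dots,f_n)$. The image of $\eta|_K$ under this section belongs to $\mathcal M_n$ and charges $B$. ∎

### Proof of Theorem 5

The alternatives clearly exclude each other. Assume $Z\notin\mathcal I$. Give $Z$ a complete separable metric that generates its σ-field and makes every $f_i$ continuous [Kec, 13.11]. Fix a countable base $\mathcal U$.

An *$n$-box* is a set $U\cap\bigcap_{i\le n}f_i^{-1}(D_i)$, where $U\in\mathcal U$ and the $D_i$ are Borel.

**Step 1.** *There is a Borel set $O\in\mathcal I$ such that $R\setminus O\in\mathcal I_n$ for every $n$ and every $n$-box $R\in\mathcal I$.*

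We use the separability argument of [STT, Lemma 2.1]. Fix $n$ and $U$. The set of tuples $(D_1,\dots,D_n)$ whose box belongs to $\mathcal I$ is separable for the pseudometric $\sum_i\nu_i(D_i\triangle D_i')$. Choose a countable dense subset. Let $O$ be the union of the chosen boxes over all $n$ and $U$. Then $O\in\mathcal I$.

Given an $n$-box $R\in\mathcal I$ with tuple $(D_i)$, take chosen tuples $(D_i^k)$ for the same $U$ at distance at most $2^{-k}$. Then
$$R\setminus O\subset\bigcup_{i\le n}f_i^{-1}\Big(\limsup_k\,(D_i\setminus D_i^k)\Big).$$
The Borel–Cantelli lemma completes Step 1.

Put $\mathcal C_n=\{\gamma\in\mathcal M_n:\gamma(O)=0\}$. This convex cone is closed under restriction to Borel sets.

**Step 2.** *An $n$-box $R$ that is null for all of $\mathcal C_{n+1}$ is null for all of $\mathcal C_n$.*

The set $R\setminus O$ is null for all of $\mathcal M_{n+1}$, so it belongs to $\mathcal I_{n+1}$ by Lemma 6. Hence $R\in\mathcal I$. Step 1 gives $R\setminus O\in\mathcal I_n$, which proves the claim.

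Define
$$d_n(\gamma,\gamma')=\sum_{i\le n}\|f_i\gamma-f_i\gamma'\|_{TV}.$$
Let $\beta(\gamma,\gamma')$ be the supremum of $|\int\psi\,d(\gamma-\gamma')|$ over $1$-Lipschitz functions $\psi$ with $|\psi|\le1$.

**Step 3.** *For $\gamma\in\mathcal C_n$ and $\varepsilon>0$, some $\gamma'\in\mathcal C_{n+1}$ satisfies $d_n(\gamma,\gamma')+\beta(\gamma,\gamma')\le\varepsilon$.*

First suppose that $\gamma$ is carried by some $U\in\mathcal U$. We claim that $\gamma$ is a $d_n$-limit of members of $\mathcal C_{n+1}$ carried by $U$. Otherwise, apply the Hahn–Banach theorem to the marginal densities in $\prod_{i\le n}L^1(\nu_i)$. It gives bounded Borel functions $\varphi_i$ such that $\Phi=\sum_{i\le n}\varphi_i\circ f_i$ satisfies
$$\int\Phi\,d\gamma<0\le\int\Phi\,d\gamma'\quad\text{for all }\gamma'\in\mathcal C_{n+1}\text{ carried by }U.$$
Since $\mathcal C_{n+1}$ is closed under restriction, $U\cap\{\Phi<0\}$ is null for all of $\mathcal C_{n+1}$. This set is the union of the $n$-boxes $U\cap\bigcap_i\{\varphi_i\circ f_i<r_i\}$ over $r\in\mathbb Q^n$ with $\sum r_i<0$. By Step 2 it is $\gamma$-null, a contradiction.

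For general $\gamma$, fix $a>0$. Partition $Z$ into Borel sets $Z_j\subset U_j\in\mathcal U$, $j\ge1$, with $\operatorname{diam}U_j\le a$. Choose $\gamma_j'\in\mathcal C_{n+1}$ carried by $U_j$ with $d_n(\gamma|_{Z_j},\gamma'_j)\le a2^{-j}$. The masses of these two measures then differ by at most $a2^{-j}$. Hence $\gamma'=\sum_j\gamma_j'$ belongs to $\mathcal C_{n+1}$, and
$$d_n(\gamma,\gamma')\le a,\qquad\beta(\gamma,\gamma')\le a\,(2\gamma(Z)+a)+a.$$
Take $a$ small.

**Step 4.** Since $Z\setminus O\notin\mathcal I_1$, Lemma 6 gives a probability $\gamma_1\in\mathcal C_1$. Use Step 3 repeatedly to choose $\gamma_{n+1}\in\mathcal C_{n+1}$ with
$$d_n(\gamma_n,\gamma_{n+1})+\beta(\gamma_n,\gamma_{n+1})\le4^{-n}.$$
On the finite measures of a complete separable metric space, $\beta$ is complete and metrizes weak convergence. So $\gamma_n\to\gamma$ weakly for some $\gamma$ with $\gamma(Z)\ge2/3$.

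Fix $i$. The measures $f_i\gamma_n$, $n\ge i$, are absolutely continuous with respect to $\nu_i$ and are Cauchy in total variation. Their limit is $f_i\gamma$, because $f_i$ is continuous. Hence $f_i\gamma\ll\nu_i$. Normalizing $\gamma$ completes the proof. ∎

### Proof of Theorem 1

If $B\in\mathcal G_{\tau-}$ and $B\subset F\in\mathcal N$, then $Q(F)\ge Q_0(B)$ for every extension $Q$. It remains to find $Q$ and $B$ that give equality in (2).

Let $\mathcal H\subset\mathcal G_{\tau-}$ be generated by the sets $B\cap\{\tau>r\}$ with $r\in\mathbb Q_+$ and $B\in\mathcal G_r^o$. It is countably generated, and it contains $B\cap\{\tau>0\}$ for every $B\in\mathcal G_{\tau-}$. Since $Q_0(\tau>0)=1$, any probability on $\mathcal G$ that agrees with $Q_0$ on $\mathcal H$ extends $Q_0$.

Choose $f_i:\Omega\to[0,1]$ with $\sigma(f_1)=\mathcal H$ and $\sigma(f_i)=\mathcal F_i^o$ for $i\ge2$. Put $\nu_1=f_1Q_0$ and $\nu_i=f_iP$ for $i\geq2$. Let $\mathcal M$ be the cone of finite measures $\gamma$ on $\mathcal G$ with $f_i\gamma\ll\nu_i$ for all $i$. Each $\gamma\in\mathcal M$ vanishes on $\mathcal N$ and has a density $\varphi_\gamma$ with respect to $Q_0$ on $\mathcal H$.

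The cone $\mathcal M$ is closed under countable sums of finite total mass. Hence some $\gamma\in\mathcal M$ maximizes $Q_0(\varphi_\gamma>0)$. Put $Z=\{\varphi_\gamma=0\}\in\mathcal H$. By maximality, no probability in $\mathcal M$ is carried by $Z$.

Theorem 5, applied to $Z$, gives a $Q_0$-null set $Z_0\in\mathcal H$ and a set $F\in\mathcal N$ with
$$B^*:=Z\setminus Z_0\subset F.$$
The measure $Q'=1_{Z^c}\varphi_\gamma^{-1}\cdot\gamma$ vanishes on $\mathcal N$ and equals $Q_0(\,\cdot\setminus Z)$ on $\mathcal H$.

For the trivial subfiltration this argument gives $Q_0(Z)=0$, so $Q_0$ has at least one extension $\widetilde Q$ to $\mathcal G$. For the given subfiltration, put $Q=Q'+\widetilde Q(\,\cdot\cap Z)$. This extends $Q_0$, and
$$\sup_{F'\in\mathcal N}Q(F')\le Q_0(Z)=Q_0(B^*).\qquad∎$$

## 4. Proofs of Theorems 2 and 4

Let $\mathcal P$ be the $\mathbb F$-predictable σ-field on $(0,\infty)\times\Omega$. It is countably generated, since it is generated by the sets $(r,\infty)\times F$ with $r\in\mathbb Q_+$ and $F\in\mathcal F^o_r$. Define two finite measures on $\mathcal P$:
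$$m(H)=Q_0\{\omega:(\tau(\omega),\omega)\in H\},\qquad m_A(H)=\mathbb E\int1_H\,dA.$$
The next lemma is a form of Föllmer's decomposition of the measure of a supermartingale [F].

**Lemma 7.** *$m(H\cap\Xi)=m_A(H)$ for all $H\in\mathcal P$. In particular, $m=m_A$ if $S$ is of class (DL).*

*Proof.* Let $H=(s,t]\times F$ with $F\in\mathcal F_s$. Then $H\cap(0,\sigma_n]=(\rho_1,\rho_2]$, where $\rho_1=(s1_F+t1_{F^c})\wedge\sigma_n$ and $\rho_2=t\wedge\sigma_n$. By (1),
$$m((\rho_1,\rho_2])=\mathbb E[N_{\rho_1}-N_{\rho_2}]=\mathbb E[S_{\rho_1}-S_{\rho_2}]=\mathbb E[A_{\rho_2}-A_{\rho_1}].$$
Let $n\to\infty$ and apply the monotone class theorem. ∎

### Proof of Theorem 2

*Necessity.* Let $Q$ be a solution, with density martingale $D_t=dQ/dP|_{\mathcal F_t}$. For $F\in\mathcal F_t$, formula (1) gives
$$\mathbb E[S_t1_F]=Q(F\cap\{\tau>t\})\le\mathbb E[D_t1_F].$$
Thus $0\le S\le D$, and $S$ is of class (DL). Condition 2 follows from $Q_0(F\cap\Gamma)\le Q(F)$.

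If $P(\zeta<\infty)=0$, then $\Gamma\subset\bigcup_n\{X_n=\Delta\}\in\mathcal N$. In that case condition 2 means $Q_0(\Gamma)=0$.

*Sufficiency.* We continue each exploding path by a second path that has the same observed past.

Let $\widehat m(dt,d\omega')=P(d\omega')\,dA_t(\omega')$, a finite measure on the standard Borel space $(0,\infty)\times\Omega$. By Lemma 7, it equals $m$ on $\mathcal P$. Write $\mathcal P=\sigma(\theta)$ for a real function $\theta$. Disintegrate $\widehat m$ over $\theta$ into probabilities $\widehat m_a$, which are carried by $\{\theta=a\}$ for $\theta m$-a.e. $a$.

Draw $\omega$ from any extension of $Q_0$. If $\tau(\omega)<\infty$, draw $(T,\omega')$ from $\widehat m_{\theta(\tau(\omega),\omega)}$. On this event, $(T,\omega')$ has subprobability law $\widehat m$. Moreover $\theta(T,\omega')=\theta(\tau(\omega),\omega)$ a.s., which implies
$$T=\tau(\omega),\qquad X(\omega')=X(\omega)\text{ on }[0,T).\tag{4}$$

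If $\tau(\omega)=\infty$ or $\omega\in\Gamma$, set $\omega''=\omega$. Otherwise, let $\omega''$ equal $\omega$ on $[0,T)$ and $\omega'$ on $[T,\infty)$. This path belongs to $\Omega$: it has a left limit at $T$, and by (4), if $\omega$ is absorbed before $T$ then so is $\omega'$. Let $Q$ be the law of $\omega''$.

When pasting occurs, $\tau_n(\omega)<T$ for all $n$, almost surely. No set in $\mathcal G_r$ with $r<T$ separates $\omega$ from $\omega''$. Hence $\tau_n(\omega'')=\tau_n(\omega)$ for all $n$, and $\tau(\omega'')=T$. It follows that no set in $\mathcal G_{\tau-}$ separates the two paths. So $Q$ extends $Q_0$.

When pasting occurs, (4) also gives $X(\omega'')=X(\omega')$ at all times. Thus, for $F\in\mathcal F_t$,
$$Q(F)=\mathbb E[S_t1_F]+Q_0(F\cap\Gamma\cap\{\tau\le t\})+\Pr(\tau(\omega)\le t,\ \omega\notin\Gamma,\ \omega'\in F).$$
The last term is at most $\widehat m((0,t]\times F)=\mathbb E[A_t1_F]$, with equality if $Q_0(\Gamma)=0$. So $P(F)=0$ implies $Q(F)=0$. If $Q_0(\Gamma)=0$, the density is $S_t+A_t=L_t$. ∎

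### Proof of Theorem 4

This is a version of the Jeulin–Yor computation used in [L]. For $s<t$,
$$J_t-J_s=(1-\delta_\tau)1_{\{s<\tau\le t\}}-\int_{(s,t]}1_{\{r<\tau\}}\,dC_r.\tag{5}$$
Fix $F\in\mathcal F_s$. Since $1-\delta$ vanishes off $\Xi$, Lemma 7 shows that the first term has $Q$-integral over $F$ equal to
$$\mathbb E\Big[1_F\int_{(s,t]}(1-\Delta C)\,dA\Big].\tag{6}$$

For the second term, put $K_r=1_F(C_{r\wedge t}-C_{r\wedge s})$, with the convention $\infty-\infty=0$. Let $\rho_a=\inf\{r:K_r>a\}$. By (1),
$$\mathbb E^Q[K_{\tau-}]=\int_0^\infty Q(\rho_a<\tau)\,da=\int_0^\infty\mathbb E[S_{\rho_a};\rho_a<\infty]\,da=\mathbb E\int S\,dK.$$
Under $P$, the process $K$ is predictable, and the predictable projection of $S$ is $S_--\Delta A$. Since $(S_--\Delta A)\,dC=(1-\Delta C)\,dA$, the last expression also equals (6).

Taking $s=0$, $F=\Omega$ and $t\to\infty$ shows that $J$ has integrable variation. The increment (5) vanishes on $\{\tau\le s\}$. On $\{\tau>s\}$, each set of $\mathcal F_s^\tau$ agrees a.s. with a set of $\mathcal F_s$. This proves the martingale property. ∎

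## 5. Proof of Theorem 3

**$Q^*$ extends $Q_0$.** Up to time $\tau$, formula (3) is the classical bridge representation of Doob's $u$-transform. Its total mass is $u(y_0)=1$. For $s<t$ and $B\in\mathcal G_s$,
$$g_t(z-y_0)P^{t,z}(B)=\mathbb E[1_B\,g_{t-s}(z-Y_s)].$$
In particular, $\tau\ge t$ holds $P^{t,z}$-a.s. If $z\in E_0$, then $u(Y_r)\to\infty$ as $r\uparrow t$, so $\tau=t$ holds $P^{t,z}$-a.s. Therefore
$$Q^*(B\cap\{\tau>s\})=cP(B)+\mathbb E[1_B\,(G*\mu)(Y_s)]=\mathbb E[1_BN_s].$$
By (1), $Q^*$ extends $Q_0$.

For a measure $\eta\le\mu$ and $H\in\mathcal P$ with sections $H_t$, put
$$m_\eta(H)=\int\eta(dz)\int_0^\infty g_t(z-y_0)P^{t,z}(H_t)\,dt.$$
We have just shown that $m=m_{\mu}=m_{\mu_r}+m_{\mu_s}$.

**Lemma 8.** *If $F\in\mathcal F_\infty$ and $P(F)=0$, then $P^{t,z}(F)=0$ for $dt\otimes\mu_r$-a.e. $(t,z)$.*

*Proof.* We use the classical second moment estimate for additive functionals of finite energy.

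Let $\mathbb W$ be Wiener measure on $C(\mathbb R_+,\mathbb R^p)$ started at $x_0=\pi y_0$. Let $\bar g_t$ be its transition density and $\mathbb W^{t,x}$ its conditioned versions. The law of $X$ under $P^{t,z}$ is $\mathbb W^{t,\pi z}$.

Partition $\{V<\infty\}$ into countably many Borel sets of diameter at most $1$ on each of which $V$ is bounded. Restrict $\mu$ to one of them, and let $\lambda$ be the image under $\pi$. Then $\lambda$ is finite and
$$\iint k_p(x-x')\,\lambda(dx)\lambda(dx')<\infty.$$
It suffices to show, for $0<a<b<\infty$, that
$$R:=\int\lambda(dx)\int_a^b\bar g_t(x-x_0)\,\mathbb W^{t,x}\,dt\ \ll\ \mathbb W.$$

For $0<\varepsilon\le1$, put $\lambda_\varepsilon=\bar g_\varepsilon*\lambda$ and $I_\varepsilon=\int_a^b\lambda_\varepsilon(X_t)\,dt$. The Markov property and the bound $\bar g_t\le\bar g_a(0)$ for $t\ge a$ give
$$\mathbb W(I_\varepsilon^2)\le2b\,\bar g_a(0)\iint\int_0^b\bar g_{r+2\varepsilon}(x-x')\,dr\,\lambda(dx)\lambda(dx').$$
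Since $\int_0^{b+2}\bar g_r\,dr\le\text{const}\cdot k_p$, the right side is at most a constant $M^2$ independent of $\varepsilon$.

Let $\Phi$ be a bounded continuous function on path space. The explicit bridge formula shows that
$$\psi(x)=\int_a^b\bar g_t(x-x_0)\,\mathbb W^{t,x}(\Phi)\,dt$$
is bounded and continuous. Hence
$$\mathbb W(\Phi I_\varepsilon)=\int\psi\lambda_\varepsilon\,dx\longrightarrow\int\psi\,d\lambda=R(\Phi).$$
So $|R(\Phi)|\le M\|\Phi\|_{L^2(\mathbb W)}$ for all such $\Phi$. Thus $R$ has a density in $L^2(\mathbb W)$. ∎

**Lemma 9.** *The measure $\pi\mu_s$ is carried by a σ-compact polar set. The measure $\pi\mu_r$ charges no polar set.*

*Proof.* Let $\lambda_n=\pi(\mu|_{\{|z|\le n\}})$. If $V(z)=\infty$, then $(k_p*\lambda_n)(\pi z)=\infty$ for large $n$. For $p=1$ this is impossible. For $p\ge2$, the set $\{k_p*\lambda_n=\infty\}$ is the infinity set of a logarithmic or Newtonian potential, so it is polar [Do]. Inner regularity gives the first claim.

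For a compact polar set $K$, the event
$$F_K=\Big\{\inf_{r\in\mathbb Q\cap[1,2]}\operatorname{dist}(X_r,K)=0\Big\}\in\mathcal F_2$$
is $P$-null. But $P^{t,z}(F_K)=1$ whenever $1<t\le2$ and $\pi z\in K$. Lemma 8 gives $\mu_r(\pi^{-1}K)=0$, and inner regularity gives the second claim. ∎

**Proof of (a).** Lemma 9 gives (iii)⇔(iv). Under (iv), Lemma 8 and (3) give $Q^*\ll P$ on $\mathcal F_\infty$. This proves (ii), which implies (i).

Now let $Q$ be any solution and $K$ a compact polar set. The event $\{1<\tau\le2,\ X_{\tau-}\in K\}$ belongs to $\mathcal G_{\tau-}$ and is contained in $F_K$. Hence
$$0=Q(F_K)\ge\int_{\pi^{-1}K}\mu(dz)\int_1^2g_t(z-y_0)\,dt.$$
So $\mu(\pi^{-1}K)=0$, which proves (iii).

**Proof of (b).** Call $H\in\mathcal P$ *evanescent* if $H\subset(0,\infty)\times F$ for some $P$-null set $F\in\mathcal F_\infty$. The measure $m_A$ vanishes on evanescent sets, and so does $m_{\mu_r}$ by Lemma 8.

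Let $K$ be the σ-compact polar set from Lemma 9. Then $m_{\mu_s}$ is carried by the evanescent set $H^*=\{X_-\in K\}$. The complement of $\Xi$ is also evanescent. By Lemma 7,
$$m_A=m|_{\Xi\setminus H^*}=m_{\mu_r}.\tag{7}$$
Integrating $\varphi(t,X_{t-})$ gives the stated formula. Thus $A=0$ if and only if $\mu_r=0$, and Lemma 9 completes the proof.

**Proof of (c).** Suppose $\pi\mu$ is carried by a Lebesgue null set $K$. By (b), $dA$ is carried by $\{t:X_t\in K\}$. This set is a.s. Lebesgue null by Fubini's theorem.

Otherwise, since polar sets are Lebesgue null, there is a nonzero measure $\eta\le\mu_r$ with $\pi\eta$ absolutely continuous. For $H\in\mathcal P$,
$$P(H_t)=\int\bar g_t(x-x_0)\,\mathbb W^{t,x}(H_t)\,dx.$$
Hence $m_\eta\ll dt\otimes P$ on $\mathcal P$, with a nonzero predictable density $\xi\geq0$. By (7), $m_\eta\le m_A$. So the predictable finite variation process $A-\int_0^\cdot\xi_t\,dt$ is nondecreasing. Therefore $A$ has a nonzero absolutely continuous part with positive probability.

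**Proof of (d).** Below, $M$ denotes constants depending only on $q$. Off $E_0$,
$$|\nabla u(y)|\le M\int|y-z|^{1-q}\,\mu(dz).$$
Put $r=|z-y_0|$. On the ball $B(z,r/2)$ we have $g_t(\cdot-y_0)\le Mr^{-q}$ for all $t>0$. Integrating separately over this ball and its complement gives $\mathbb E|Y_t-z|^{1-q}\le Mr^{1-q}$. Since $G*\mu(y_0)\le1$,
$$\sup_{t\ge0}\mathbb E|\nabla u(Y_t)|\le M\int|z-y_0|^{1-q}\mu(dz)\le\frac{M}{\operatorname{dist}(y_0,E_0)}<\infty.$$
This proves (L1).

The rest follows [L, Lemma 7]. By (1),
$$\mathbb E^{Q^*}\int_0^{t\wedge\tau}|\nabla\ln h(Y_s)|\,ds=\int_0^t\mathbb E|\nabla u(Y_s)|\,ds<\infty.$$
So the process in (d) is well defined and continuous. By Girsanov's theorem, it is a Brownian motion up to each $\tau_n$, and hence up to $\tau$. By (3), its increments after $\tau$ form a Brownian motion independent of the past. ∎

## 6. Consequences and comparison with earlier results

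### A sharp dimension threshold

Fix $0\le s\le q-2$. Let $\mu\ne0$ have compact support $K$ not containing $y_0$, with
$$\mu(B(z,r))\asymp r^s\qquad(z\in K,\ 0<r\le1).$$
Normalize $\mu$ so that $u=G*\mu$ satisfies $u(y_0)=1$. The function $u$ is lower semicontinuous, infinite on $K$, and harmonic elsewhere. Thus $h=1/u$ is continuous and Theorem 3 applies.

**Corollary 10.** *If $s\le p-2$, then for every $\pi$ of rank $p$, the projection $S$ is a strict local martingale and the Problem has no solution. If $s>p-2$, the Problem is solvable for almost every orthogonal projection of rank $p$.*

*Proof.* Let $s\le p-2$. Since $|\pi w|\le|w|$, the lower bound on $\mu(B(z,r))$ gives $V=\infty$ on $K$. Apply Theorem 3(a) and (b). The local martingale is strict because $\mathbb ES_t=Q^*(\tau>t)<1$ for $t>0$.

Let $s>p-2$. The case $p=1$ is covered by Theorem 3(a). For $p\ge2$, we use Kaufman's averaging argument for projections. Choose $\alpha$ with $p-2<\alpha<\min(s,p)$. On the unit ball, $k_p(x)\le\text{const}\cdot|x|^{-\alpha}$. The rotational average of $|\pi w|^{-\alpha}$ is a finite constant times $|w|^{-\alpha}$. Also $\iint|z-z'|^{-\alpha}\,d\mu\,d\mu<\infty$. Hence $\int V\,d\mu<\infty$ for almost every $\pi$. ∎

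The case $q=3$, $s=0$ is the dichotomy between $p=1$ and $p=2$ found in [FP] and [L].

### Condition (L2) loses a full dimension

Assume (L2). Write $y=(x,w)\in\mathbb R^p\times\mathbb R^{q-p}$ and fix $0\le\chi\in C_c^\infty(\mathbb R^{q-p})$. Then $\int_{\operatorname{supp}\chi}|\nabla_xu(x,w)|\,dw$ is locally bounded in $x$. Since $u\in W^{1,1}_{\rm loc}$, the function $x\mapsto\int u(x,w)\Delta\chi(w)\,dw$ has a locally Lipschitz version.

Test $2\mu=-\Delta u$ against $\varphi(x)\chi(w)$, where $\varphi$ is a cutoff for a ball of radius $r\le1$. This gives
$$\int_{B(x,r)\times\mathbb R^{q-p}}\chi\,d\mu=O(r^{p-1}),$$
locally uniformly in $x$. So $\pi\mu$ charges no set of Hausdorff dimension below $p-1$.

In Corollary 10 with $p-2<s<p-1$, condition (L2) therefore fails for every $\pi$, although the Problem is solvable for almost every $\pi$.

### Squared Bessel processes

Following [KR], let $Y^1,Y^2$ be independent squared Bessel processes of dimensions $a$ and $d-a$, started at $1$ and $0$, where $d>2$ and $0\le a<d$. Take $E=[0,\infty)^2$, $N=(Y^1+Y^2)^{1-d/2}$ and $X=Y^1$. Then *the Problem is solvable if and only if $a<2$.*

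Indeed, on $\{\tau<\infty\}$ we have $N_{\tau-}=\infty$ $Q_0$-a.s. [L, Lemma 3]. So $Y_{\tau-}=0$ there, and $Q_0(\Gamma)=0$.

If $a<2$, then $S_t\le\mathbb E[(Y_t^2)^{1-d/2}]=\text{const}\cdot t^{1-d/2}$, as observed in [KR]. Hence $\sup_{t\ge\varepsilon}L_t$ is integrable for every $\varepsilon>0$, and $\mathbb EL_t$ is constant on $(0,\infty)$. By Fatou's lemma the constant is $1$. So $L$ is a martingale and Theorem 2 applies.

If $a\ge2$, then $S$ is a strict local martingale [KR, Theorem 1.1], so no solution exists.

### Class (DL) does not suffice for arbitrary subfiltrations

Take $N=1/|Y|$ in $\mathbb R^3$ and $\mathcal F_t^o=\mathcal G^o_{(t-1)^+}$, a delayed filtration of the kind studied in [BMP]. Then $S_t\le1$ for $t\le1$, and $S_t=(g_1*u)(Y_{t-1})$ for $t\ge1$. So $S$ is bounded. However, $\{\tau<\infty\}$ belongs to $\mathcal N\cap\mathcal G_{\tau-}$ and has $Q_0$-measure one, so no solution exists. Thus the criterion of Theorem 1 cannot in general be replaced by that of Theorem 2.
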